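\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{Number}[thm]{\!\!}
\newenvironment{numba}{\begin{Number}\rm}{\end{Number}}
\newcommand{\Punkt}{\nopagebreak\hspace*{\fill}$\Box$\medskip\par}
\newenvironment{proof}{{\noindent\bf Proof.}}{\Punkt}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\LS}{(\!(t)\!)}
\newcommand{\sub}{\subseteq}
\DeclareMathOperator{\id}{id}
\begin{document}
\begin{center}
{\Large\bf Short proofs for sections and extensions\\[1.3mm]
of locally compact contraction groups}\vspace{4mm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Gl\"ockner and Willis proved that surjective morphisms of locally compact
contraction groups have equivariant continuous sections, and that there are
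uncountably many contraction groups which are central extensions of
$\bF_p\LS$ by itself. We give short proofs of both theorems.
A section is obtained by taking, in each fibre, the point at which an explicit
function is least. The extensions are told apart by asking when an element
commutes with one of its own translates under the automorphism; this excludes
discontinuous equivariant isomorphisms as well. We also deduce the classification
of abelian torsion contraction groups from the fact that $\Z\LS$ is a principal
ideal domain.
\end{abstract}
{\bf Classification:} Primary 22D05; secondary 20E22, 20E36, 20F18, 54C65

\section*{Introduction and statement of results}
Let $G$ be a locally compact group with an automorphism $\alpha$ whose forward
orbits all converge to the identity element~$e$. Then $(G,\alpha)$ is called a
\emph{locally compact contraction group}. By work of Siebert~\cite{Sie}, $G$ is the
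direct product of a simply connected nilpotent Lie group and a totally disconnected
group. The basic torsion examples are the groups $F\LS$ of Laurent series with
coefficients in a finite group~$F$, on which $\alpha$ acts as multiplication by~$t$.

Gl\"ockner and Willis~\cite{GW} developed the extension theory of these groups.
We reprove its three principal results, keeping the letters they have in~\cite{GW}.
The first shows how varied torsion contraction groups can be
(see \cite[Theorems~B and~8.1]{GW}).\\[4mm]
{\bf Theorem B.}
\emph{Let $p$ be a prime. To each subset $S\sub\N$ there corresponds a locally compact
contraction group $(G_S,\alpha_S)$ which is a central extension
\[
\{0\}\to\bF_p\LS\to G_S\to\bF_p\LS\to\{0\}
\]
of contraction groups, with the following property. If $\theta\colon G_S\to G_T$ is an
isomorphism of abstract groups and $\theta\circ\alpha_S=\alpha_T\circ\theta$, then $S=T$.
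In particular, these $2^{\aleph_0}$ contraction groups are pairwise non-isomorphic.}\\[4mm]
The groups $G_S$ are exactly those constructed in~\cite{GW}, where $\theta$ is assumed to be
a homeomorphism. The proof given there determines the centre of $G_S$ and the equivariant
automorphisms of $\bF_p\LS$, translates $\theta$ into an identity in equivariant cohomology,
and recovers $S$ from that identity by two rounds of ultrametric estimates.
We replace these steps by one observation: for non-empty~$S$,
\begin{equation}\label{invariant}
m\in S\;\;\Longleftrightarrow\;\;
\mbox{every $g\in G_S$ which commutes with $\alpha_S^{2m}(g)$ is central.}
\end{equation}
To check this, it suffices to compute one coefficient of a Laurent series.
Testing commutators on pairs whose valuations differ by $2m$ is an idea of~\cite{GW}.
The gain comes from using the pairs $(g,\alpha_S^{2m}(g))$, which $\theta$ preserves
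automatically. The groups $G_S$ have since been studied for their unitary representations
by Carter~\cite{Car} and by Caprace and Carter~\cite{CC}; the latter paper works with the
commutation relations between monomials.

The second result is what allows extensions to be described by continuous cocycles.\\[4mm]
{\bf Theorem C.}
\emph{Let $q\colon (G,\alpha)\to(H,\beta)$ be a surjective morphism of locally compact
contraction groups. Then some continuous map $\sigma\colon H\to G$ satisfies
$q\circ\sigma=\id_H$, $\sigma\circ\beta=\alpha\circ\sigma$ and $\sigma(e)=e$.}\\[4mm]
As in \cite[Section~3]{GW}, we treat Siebert's two factors separately. That paper then uses
two different constructions: infinite products of lifted coset representatives for the totally
disconnected factor, and a gluing of local sections over overlapping shells for the connected
one. Here one rule serves for both:
\[
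\sigma(h)\mbox{ is the point of $q^{-1}(h)$ at which }\;
\sum_{n\in\Z}\lambda^n\,\psi(\alpha^{-n}(x))\;\mbox{ is least,}
\]
for a small $\lambda>0$ and an elementary function~$\psi$ independent of~$q$.
Equivariance is then immediate, and one argument gives continuity at all points,
including~$e$. Choosing a minimizer is a classical way to obtain continuous selections, and
the continuity argument is that of Berge's Maximum Theorem \cite[Chapter~VI]{Ber}.
What we add is a function adapted to~$\alpha$.

The third result shows that abelian groups behave quite differently from those in
Theorem~B.\\[4mm]
{\bf Theorem D.}
\emph{Up to isomorphism, the totally disconnected, locally compact contraction groups which are
abelian torsion groups are the groups $F\LS$ with $F$ finite abelian. The contraction group
determines $F$ up to isomorphism.}\\[4mm]
In~\cite{GW} this is proved by induction on the length of a composition series, starting from
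the classification of simple contraction groups in~\cite{GW0}. We let the ring $\Z\LS$ act
on the group and apply the structure theorem for modules over a principal ideal domain.
The series defining this action appear in \cite[Section~5]{GW} and, for groups of prime
exponent, in earlier work of Caprace and De Medts \cite[Lemma~4.6]{CD}.

No result of \cite{GW} or \cite{GW0} is used below. The proofs rest on textbook material and,
for Theorems~C and~D, on the facts from~\cite{Sie} listed in Section~\ref{secprel}, which are
also used in~\cite{GW}. The remaining results of~\cite{GW} are not treated here.\\[2.3mm]
{\bf Structure of the article.} After the preliminaries, Theorem~C is proved in
Section~\ref{secsec}, Theorem~D in Section~\ref{secab} and Theorem~B in Section~\ref{secex}.
These three sections are independent of each other.

\section{Preliminaries and notation}\label{secprel}
Throughout, $\N=\{1,2,\ldots\}$, topological groups are Hausdorff, and automorphisms
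of topological groups are homeomorphisms. A \emph{morphism} $q\colon(G,\alpha)\to(H,\beta)$
is a continuous homomorphism with $q\circ\alpha=\beta\circ q$.

\begin{numba}
For an abelian group $F$, let $F\LS$ be the group of formal series $x=\sum_{n\in\Z}x_nt^n$
with $x_n\in F$ and $x_n=0$ for all sufficiently negative~$n$. Put
$v(x):=\min\{n\colon x_n\not=0\}$ and $v(0):=\infty$. The subgroups $\{x\colon v(x)\geq n\}$
are taken as a basis of $0$-neighbourhoods. For finite~$F$, multiplication by~$t$ makes $F\LS$
a locally compact contraction group, namely $F^{(-\N)}\times F^{\N\cup\{0\}}$ with the right shift.
\end{numba}
In the next three paragraphs, $(G,\alpha)$ is a locally compact contraction group.

\begin{numba}\label{compact}
If $K\sub G$ is compact and $U$ is an identity neighbourhood, then $\alpha^n(K)\sub U$ for all
large~$n$ \cite[Lemma~1.4\,(iv)]{Sie}. Taking $U$ compact, we also see that
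$G=\bigcup_{n\in\N}\alpha^{-n}(U)$ is $\sigma$-compact. Surjective morphisms are therefore open,
by the Open Mapping Theorem \cite[Theorem~5.29]{HR}.
\end{numba}

\begin{numba}\label{filtration}
If $G$ is totally disconnected, it has a compact open subgroup $V$ with $\alpha(V)\sub V$
\cite[Lemma~3.2\,(i)]{Sie}. We write $V_n:=\alpha^n(V)$ for $n\in\Z$. These subgroups decrease
with~$n$. By~\ref{compact}, their union is~$G$ and they form a basis of identity neighbourhoods.
\end{numba}

\begin{numba}\label{siebert}
The identity component $G_e$ is a simply connected nilpotent real Lie group, and
$G=G_e\times D$ as a topological group for a totally disconnected closed normal subgroup $D$
with $\alpha(D)=D$ \cite[Corollary~2.4 and Proposition~4.2]{Sie}.
For a simply connected nilpotent Lie group, the exponential map is a homeomorphism from the
Lie algebra onto the group \cite[Chapter~III, \S9.5]{Bou}. Hence continuous homomorphisms between
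such groups are linear in exponential coordinates. Since $\exp(x)^n=\exp(nx)$,
such a group has no non-trivial compact subgroup.
\end{numba}

\section{Sections by minimization}\label{secsec}
By a \emph{gauge} on a locally compact contraction group $(G,\alpha)$ we mean a continuous
function $\phi\colon G\to[0,\infty)$ whose sublevel sets $\{\phi\leq r\}$ are compact and
which satisfies $\phi\circ\alpha=\lambda\phi$ for some $\lambda>0$.
A gauge attains a minimum on every non-empty closed set.

\begin{la}\label{select}
Let $q\colon(G,\alpha)\to(H,\beta)$ be a surjective morphism of locally compact contraction
groups and $\phi$ be a gauge on~$G$. Suppose that, for each $h\in H$, the minimum of $\phi$
on $q^{-1}(h)$ is attained at only one point $\sigma(h)$. Then $\sigma$ has all the
properties required in Theorem~{\rm C}.
\end{la}
\begin{proof}
The automorphism $\alpha$ maps $q^{-1}(h)$ onto $q^{-1}(\beta(h))$ and multiplies $\phi$
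by~$\lambda$. Thus $\alpha(\sigma(h))=\sigma(\beta(h))$. In particular $\sigma(e)$ is fixed
by~$\alpha$, and so equals~$e$.

Let $O$ be an open neighbourhood of $\sigma(h)$. By uniqueness of the minimum point, there is
$r>\phi(\sigma(h))$ such that $\phi>r$ on the closed set $q^{-1}(h)\setminus O$.
The compact set $K:=\{\phi\leq r\}\setminus O$ then misses $q^{-1}(h)$.
Since $q$ is open,
\[
W:=q(\{\phi<r\})\setminus q(K)
\]
is an open neighbourhood of~$h$. For $h'\in W$ we have $\phi(\sigma(h'))<r$ and
$\sigma(h')\notin K$, whence $\sigma(h')\in O$. So $\sigma$ is continuous.
\end{proof}

\begin{numba}\label{series}
Let $\lambda>0$ and let $\psi\colon G\to[0,\infty)$ be continuous and zero near~$e$. Put
\begin{equation}\label{gauge}
\phi(x):=\sum_{n\in\Z}\lambda^n\,\psi(\alpha^{-n}(x)).
\end{equation}
On a given compact set, only finitely many terms with $n<0$ are non-zero, by~\ref{compact}.
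If the sum over $n\geq 0$ converges uniformly on compact sets, then $\phi$ is therefore
continuous, and a shift of the index gives $\phi\circ\alpha=\lambda\phi$.
\end{numba}

\begin{la}\label{td}
A totally disconnected, locally compact contraction group $(G,\alpha)$ has an injective gauge.
\end{la}
\begin{proof}
With notation as in~\ref{filtration}, each left coset of $V_{-1}$ consists of
$m:=[V_{-1}:V]$ left cosets of~$V$. Label these $0,\ldots,m-1$, giving $V$ itself the
label~$0$. Let $\psi(x)$ be the label of $xV$ and $\lambda:=1/(m+1)$.
As $\psi$ is bounded and locally constant, \ref{series} applies.

Given $x\not=y$, let $n$ be least with $x^{-1}y\notin V_n$. For $k<n$, the elements
$\alpha^{-k}(x)$ and $\alpha^{-k}(y)$ lie in the same coset of~$V$. For $k=n$, they lie in the
same coset of $V_{-1}$ but in different cosets of~$V$, so their labels differ. Hence
\[
|\phi(x)-\phi(y)|\;\geq\;\lambda^n-(m-1)\sum_{k>n}\lambda^k\;=\;\lambda^n/m,
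\]
and $\phi$ is injective. Taking $y=e$ shows that $\phi\geq\lambda^j/m$ outside~$V_j$, for each
$j\in\Z$. Every sublevel set is thus contained in some~$V_j$, and so is compact.
\end{proof}

\begin{la}\label{vector}
Let $\alpha$ be a contractive linear automorphism of a finite-dimensional real vector space~$E$.
Then $(E,\alpha)$ has a gauge $\phi$ such that
\begin{equation}\label{strict}
\phi\Big(\frac{x+y}{2}\Big)<\frac{\phi(x)+\phi(y)}{2}\quad\mbox{whenever $x\not=y$.}
\end{equation}
\end{la}
\begin{proof}
Fix a Euclidean norm, put $\psi(x):=\max\{0,\|x\|^2-1\}$ and choose $\lambda>0$ with
$c:=\lambda\|\alpha^{-1}\|^2<1$. For $n\geq0$, the $n$th term of~(\ref{gauge}) is at most
$c^n\|x\|^2$, so \ref{series} applies. Since $\phi(x)\geq\|x\|^2-1$, the function $\phi$
is a gauge.

All terms of~(\ref{gauge}) are convex, so it suffices to prove~(\ref{strict}) for one of them.
By~\ref{compact}, there is $n$ such that $u:=\alpha^{-n}(x)$ and $w:=\alpha^{-n}(y)$ satisfy
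$\|u-w\|>2$. Then $u$ or $w$ has norm greater than~$1$, so $(\psi(u)+\psi(w))/2>0$. Also
\[
\frac{\psi(u)+\psi(w)}{2}\;\geq\;\frac{\|u\|^2+\|w\|^2}{2}-1\;>\;
\Big\|\frac{u+w}{2}\Big\|^2-1.
\]
Together, these say that $(\psi(u)+\psi(w))/2>\psi((u+w)/2)$.
\end{proof}

\noindent{\bf Proof of Theorem~C.}
Write $G=G_e\times D$ and $H=H_e\times D'$ as in~\ref{siebert}. Clearly $q(G_e)\sub H_e$.
Moreover $q(D)\sub D'$, because $D$ is a union of compact subgroups (see~\ref{filtration})
and $H_e$ has no non-trivial compact subgroup. So $q=q_1\times q_2$ for surjective morphisms
$q_1\colon G_e\to H_e$ and $q_2\colon D\to D'$, and it suffices to find a section for each.

For $q_2$, apply Lemma~\ref{select} to the injective gauge of Lemma~\ref{td}.
In exponential coordinates, $q_1$, $\alpha|_{G_e}$ and $\beta|_{H_e}$ are linear, so we may regard
$q_1$ as a morphism between vector groups. Its fibres are convex. By~(\ref{strict}), the gauge of
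Lemma~\ref{vector} has only one minimum point on each of them, and Lemma~\ref{select}
applies again.\Punkt

\section{Abelian torsion groups as modules}\label{secab}
The following fact is classical (cf.\ \cite{Sam}); we include the proof.

\begin{la}\label{pid}
The ring $R:=\Z\LS$ is a principal ideal domain, and every prime number is a prime element of~$R$.
\end{la}
\begin{proof}
Lowest coefficients multiply, so $R$ is a domain. In a non-zero ideal~$I$, choose $f$ whose
lowest coefficient $d$ is positive and as small as possible. Since $t$ is a unit, division with
remainder shows that $d$ divides the lowest coefficient of every non-zero $g\in I$.
We can thus raise $v(g)$ by subtracting a multiple $ct^nf$ with $c\in\Z$.
Repeating this expresses $g$ as $f$ times a Laurent series, whence $I=fR$.
Finally, $R/pR=\bF_p\LS$ is a field for each prime number~$p$.
\end{proof}

\noindent{\bf Proof of Theorem~D.}
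For finite abelian $F$, the group $F\LS$ is plainly of the kind described.
Conversely, let $(G,\alpha)$ be such a group, written additively, and let $V_n$ be as
in~\ref{filtration}. For $r=\sum_i r_it^i\in R$ and $g\in G$, define
\[
r\cdot g:=\sum_i r_i\,\alpha^i(g).
\]
If $g\in V_k$, then the $i$th term lies in the compact subgroup $V_{k+i}$.
So the series converges, and
\begin{equation}\label{action}
r\cdot V_k\sub V_{k+v(r)}\quad\mbox{for $r\not=0$ and $k\in\Z$.}
\end{equation}
The map $(r,g)\mapsto r\cdot g$ is biadditive, and hence continuous by~(\ref{action}).
The module axioms hold for Laurent polynomials, which are dense in~$R$.
Thus $G$ is an $R$-module.

Let $g_1,\ldots,g_m$ represent the cosets of $V_1$ in $V_0$. Each $g\in V_k$ is congruent to some
$\alpha^k(g_j)$ modulo $V_{k+1}$. Iterating, we get $g=\sum_{i\geq k}\alpha^i(g_{j_i})$ for
suitable indices~$j_i$, and this sum lies in $R\cdot g_1+\cdots+R\cdot g_m$.
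So $g_1,\ldots,g_m$ generate the module~$G$. As they are torsion elements, some positive integer
annihilates~$G$. Lemma~\ref{pid} and the structure theorem for finitely generated modules over a
principal ideal domain now give prime powers $n_1,\ldots,n_\ell\in\N$ and a module isomorphism
\[
F\LS=\bigoplus_{j=1}^\ell R/n_jR\;\longrightarrow\;G,
\quad\mbox{where }F:=\bigoplus_{j=1}^\ell\Z/n_j\Z.
\]
It has the form $(r_j+n_jR)_j\mapsto\sum_j r_j\cdot x_j$ with $x_j\in G$, so it is continuous
by~(\ref{action}). It intertwines multiplication by~$t$ with~$\alpha$, and is open
by~\ref{compact}.

For uniqueness, write $F[n]:=\{a\in F\colon na=0\}$ for $n\in\N$. Then $G[n]\cong F[n]\LS$, so
$\alpha^{-1}$ multiplies the Haar measure of $G[n]$ by $|F[n]|$. These numbers thus depend only on
$(G,\alpha)$, and they determine the finite abelian group~$F$.\Punkt

\section{Uncountably many central extensions}\label{secex}
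Let $A:=\bF_p\LS$. For $S\sub\N$ and $x,y\in A$, define
\begin{equation}\label{eta}
\eta_S(x,y):=\sum_{k\in\Z}\Big(\sum_{n\in S}x_{k-n}\,y_{k+n}\Big)t^k.
\end{equation}
After substituting $k=i+n$, this is the cocycle $\eta_s$ of \cite[Section~8]{GW},
with $s$ the indicator function of~$S$. The inner sums are finite, since $x_{k-n}=0$ for
large~$n$. A non-zero product $x_{k-n}y_{k+n}$ requires $2k\geq v(x)+v(y)$, so
\[
\eta_S(x,y)\in A\quad\mbox{and}\quad v(\eta_S(x,y))\geq\frac{v(x)+v(y)}{2}.
\]
The map $\eta_S$ is biadditive, and hence continuous by this estimate. It also satisfies
$\eta_S(tx,ty)=t\,\eta_S(x,y)$. Consequently, the multiplication
\[
(a,x)(b,y):=(a+b+\eta_S(x,y),\,x+y)
\]
makes $A\times A$ a locally compact group $G_S$, with inverses
$(a,x)^{-1}=(\eta_S(x,x)-a,-x)$ and contractive automorphism $\alpha_S(a,x):=(ta,tx)$.
The subgroup $A\times\{0\}$ is central, and the maps $a\mapsto(a,0)$ and $(a,x)\mapsto x$
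exhibit $G_S$ as a central extension of contraction groups of $A$ by~$A$.
Two elements $(a,x)$ and $(b,y)$ commute if and only if $\eta_S(x,y)=\eta_S(y,x)$.

\begin{la}\label{commute}
Let $S\sub\N$ and $m\in\N$.
\begin{itemize}
\item[\rm(a)]
If $m\in S$ and $x\not=0$, then $(a,x)$ does not commute with $\alpha_S^{2m}(a,x)$,
for any $a\in A$.
\item[\rm(b)]
If $m\notin S$, then $(0,1)$ commutes with $\alpha_S^{2m}(0,1)$.
\end{itemize}
\end{la}
\begin{proof}
(a) Put $i:=v(x)$. By~(\ref{eta}), the coefficients of $t^{i+m}$ in $\eta_S(x,t^{2m}x)$ and
in $\eta_S(t^{2m}x,x)$ are, respectively,
\[
\sum_{n\in S}x_{i+m-n}\,x_{i-m+n}=x_i^2\not=0
\qquad\mbox{and}\qquad
\sum_{n\in S}x_{i-m-n}\,x_{i+m+n}=0.
\]
Indeed, $x_j=0$ for $j<i$, which leaves only the term $n=m$ in the first sum and no term
in the second.

(b) A non-zero term of $\eta_S(1,t^{2m})$ would need $n=m$, and a non-zero term of
$\eta_S(t^{2m},1)$ would need $n=-m$. Neither number is in~$S$, so both series vanish.
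\end{proof}

\noindent{\bf Proof of Theorem~B.}
The group $G_\emptyset$ is abelian. If $S\not=\emptyset$, then $(0,1)$ is not central in~$G_S$,
by Lemma~\ref{commute}\,(a). So $G_S$ is abelian exactly when $S$ is empty, and we may assume
that $S$ and $T$ are both non-empty.

If $m\in S$, then every $g$ commuting with $\alpha_S^{2m}(g)$ lies in $A\times\{0\}$ by
Lemma~\ref{commute}\,(a), and is therefore central. If $m\notin S$, then the non-central element
$g=(0,1)$ commutes with $\alpha_S^{2m}(g)$, by Lemma~\ref{commute}\,(b).
This proves~(\ref{invariant}). The right-hand side of~(\ref{invariant}) is preserved by every
group isomorphism which intertwines the automorphisms. Hence $S=T$.\Punkt

The last assertion of \cite[Theorem~8.1]{GW}, that the $\eta_S$ have distinct equivariant
cohomology classes, follows at once. If
$\eta_S(x,y)-\eta_T(x,y)=f(x)+f(y)-f(x+y)$ for a map $f\colon A\to A$ with $f(tx)=tf(x)$,
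then $(a,x)\mapsto(a+f(x),x)$ is an equivariant isomorphism $G_S\to G_T$, and so $S=T$.

\end{document}
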